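# Permanent chimera states with prescribed profiles on non-local hyperrings

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a chimera state, identical oscillators divide into a coherent and an incoherent part. Simulations of Stuart-Landau oscillators on non-local $d$-hyperrings show that many-body interactions favor such states, but the observed patterns are transient. We prove that, for large order $d$ and weak coupling, the same equations have chimeras that last forever, arise from open sets of initial conditions, and have a shape that can be chosen in advance. Every profile of mean frequencies over the hyperedges is realized, up to offset and scale and with any accuracy, by a drifting chimera. Every profile of phases with steps below $\pi/8$ is realized by a frozen one. Both families are unstable on the clique-projected network.

***Introduction.*** Coherence and incoherence can coexist among identical oscillators in two ways that concern us here. In the *drifting* chimeras of Kuramoto and Battogtokh [1,2], one domain shares a frequency, while elsewhere the frequency varies with position. In the *frozen* phase chimeras of Zajdela and Abrams [3], all frequencies agree and the disorder lies in the phases. Persistence is a central difficulty, since the classical chimeras of finite rings eventually collapse [4].

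Higher-order interactions promote chimeras [5,6]. Muolo, Njougouo, Gambuzza, Carletti and Frasca [7] introduced non-local hyperrings to isolate this effect. They found phase chimeras numerically, and saw them fade into incoherence. Later studies triggered such patterns by pinning [8] and extended them to directed hyperrings [9]. The evidence in these works consists of simulations and heuristic phase reductions.

Analytical results exist for other architectures. Ashwin and Burylko [10] built weak chimeras from weakly coupled multistable modules, and Bick and Ashwin [11] obtained chaotic ones. In all-to-all triadic models, the imbalance between two antiphase groups labels a large family of states [12]. Yi et al. [13] used this imbalance, which also shifts the collective frequency, to derive neutrally stable breathing chimeras for two infinite populations.

In this work we prove that undirected hyperrings support permanent chimeras of both kinds, and that their spatial profile is freely selectable through the initial condition. We borrow the idea of an antiphase imbalance from [12,13] and that of multistable modules from [10]. We also use remote synchronization through a detuned node [14,15]. The new point is that, at large order, each hyperedge retains its own imbalance, which then acts as an adjustable local parameter. A hyperring of identical units can thereby emulate a Kuramoto-Sakaguchi ring [16] with arbitrary natural frequencies.

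***Stuart-Landau oscillators on hyperrings of large order.*** The non-local $d$-hyperring has $m\ge3$ hyperedges, indexed by $e\in\mathbb Z_m$, and $n=md$ nodes. Hyperedge $e$ consists of two *junctions* $J_{e-1},J_e$ and a *core* of $d-1$ nodes that belong to no other hyperedge. With $z_j=x_j+iy_j$, the model of [7] is

$$
\dot z_j=(\lambda+i\omega-|z_j|^2)z_j+\epsilon(1+i)\sum_{j_1,\dots,j_d}A^{(d)}_{jj_1\dots j_d}\big[h(x_{j_1},\dots,x_{j_d})-h(x_j,\dots,x_j)\big].\tag{1}
$$

Here $\lambda,\omega>0$ are arbitrary. The tensor $A^{(d)}$ equals 1 when its indices list a hyperedge in any order, and 0 otherwise. We fix an integer $r\ge1$ and take

$$
h(x_1,\dots,x_d)=x_1^2\cdots x_r^2\,x_{r+1}\cdots x_d,\qquad p=d+r\ \text{ odd}.
$$

For $r=1$ this is the coupling used at even order in [7,8]. The choice $r=2$ covers odd orders.

A *sign pattern* assigns $\chi_j=\pm1$ to every node, with $\chi_j=1$ on the junctions and an even number of minus signs in each core. We define the *imbalance* of a core and the *aligned phase* of a node by

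$$
\sigma_e=\frac1d\sum_{j\in\text{core }e}\chi_j,\qquad \Phi_j=\arg(\chi_jz_j).
$$

If a core has equal aligned phases, it consists of two synchronized groups in antiphase. The signs only describe the state and do not appear in Eq. (1). By a mean frequency $\Omega_j$ we mean any accumulation point of $\Phi_j(t)/t$.

We say that a statement holds *at large order* if there is $d_0$ with the following property: for every $d\ge d_0$ with $d+r$ odd, there are a sign pattern and $\epsilon_0>0$ such that the statement holds for all $0<\epsilon<\epsilon_0$. Initial amplitudes are always arbitrary in $[\tfrac23\sqrt\lambda,2\sqrt\lambda]$. They all relax to $\sqrt\lambda+O(\epsilon)$.

***Prescribed frequencies and prescribed phases.*** Given $F\in\mathbb R^m$, a *plateau* is a maximal arc of hyperedges on which $F$ is constant.

**Theorem 1 (drifting chimeras).** *Let $F\in\mathbb R^m$ and $\eta>0$. At large order there are $\Omega_*$ and $\Delta>0$ such that every solution of (1) whose aligned phases start within $1/d$ of a common value has the following properties.*

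*(a) Every node $j$ of core $e$ satisfies $|\Omega_j-\Omega_*-\Delta F_e|<\eta\Delta$.*

*(b) Core nodes $j,k$ in the same plateau satisfy $|\Phi_j(t)-\Phi_k(t)|<\eta$ for all $t\ge0$. In particular, they are exactly frequency locked.*

*(c) Nodes $j,k$ in cores with different values of $F$ satisfy*
$$\limsup_{t\to\infty}\Big|\frac1t\int_0^te^{i(\Phi_j-\Phi_k)}dt'\Big|<\eta .$$

*(d) The junctions stay within $\eta$ of one another and rotate more slowly than every core.*

For a chimera, take $F$ constant on one arc and with distinct values on the rest. The number of heads and the lengths of the domains are arbitrary, and $F$ may sample the arch-shaped profile of [1]. For $\lambda=\omega=1$, the theorem covers the initial condition $z_j=\chi_j(1-i)$. These are the two initial values used in [7], distributed differently over the nodes.

**Theorem 2 (frozen chimeras).** *Let $\Psi_e$, $e\in\mathbb Z_m$, be phases with consecutive circular distances below $\pi/8$, and let $\eta>0$. Assign $\Psi_e$ to core $e$. There are junction phases for which the following holds at large order. Every solution of (1) whose aligned phases start within $1/d$ of this profile stays within $\eta$ of it for all $t\ge0$, up to a common rotation. All $n$ oscillators are thus frequency locked. Fewer than 15% of the nodes of each core have $\chi_j=-1$. The conclusion also holds after shifting any of the $\Psi_e$ by $\pi$.*

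For example, let $\Psi$ be constant on one arc. On the other, let it follow a random walk with steps uniform in $(-\pi/8,\pi/8)$, closed by a short ramp. The phases on the second arc become equidistributed on the circle as its length grows.

Both theorems rest on a reduction to $2m$ variables. Let $\psi_e$ be the aligned phase of core $e$ and $\theta_e$ that of $J_e$, in the frame rotating at frequency $\omega$. Set

$$
\delta_e^-=\theta_{e-1}-\psi_e,\qquad\delta_e^+=\theta_e-\psi_e,\qquad Z(x)=\cos x-\sin x .
$$

On a slow time scale, and for $\sigma_e^r\to s_e$ as $d\to\infty$, the dynamics approaches

$$
\begin{aligned}
\psi_e'&=-1+s_e\cos\delta_e^-\cos\delta_e^+,\\
\theta_e'&=-2+s_eZ(\delta_e^+)\cos\delta_e^-+s_{e+1}Z(\delta_{e+1}^-)\cos\delta_{e+1}^+ .
\end{aligned}\tag{2}
$$

The strengths $s_e\in(0,1)$ are chosen through the initial condition. Suitable large strengths lock the whole ring in a prescribed profile. Small strengths let the junctions slip past the cores. For $s_e=2(b+b^2\nu_e)$ with $b$ small, the core phases then obey, in a rotating frame and on a still slower time $T$,

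$$
\frac{d\beta_e}{dT}=\nu_e+\frac14\sum_{l=e\pm1}Z(2\beta_e-2\beta_l).\tag{3}
$$

In the variables $2\beta_e$, this is a Kuramoto-Sakaguchi ring with arbitrary natural frequencies. The Supplementary Material (SM) bounds the errors in both reductions for all times.

***Hyperring vs. clique-projected network.*** Following [7], we compare (1) with

$$
\dot z_j=(\lambda+i\omega-|z_j|^2)z_j+\epsilon(1+i)\sum_kA_{jk}(x_k^p-x_j^p),\tag{4}
$$

where $A_{jk}=1$ if $j\ne k$ share a hyperedge. On the hyperring, the aligned phases within each core of the above solutions differ by $O(1/d)$ forever. With pairwise coupling this structure breaks up.

**Proposition 3.** *Suppose the imbalance of a core tends to $\sigma\in(0,1)$ as $d\to\infty$. Take $d$ large and then $\epsilon$ small. Consider a solution of (4) in which two nodes of that core with $\chi=-1$ start with equal amplitudes and different phases. Then the aligned phases of the core cannot remain within $\sigma/2$ of one another for all times.*

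This agrees with the known absence of multi-cluster attractors for identical, sinusoidally coupled phase oscillators [17]. It does not exclude other kinds of chimeras on the projected network.

***Conclusions.*** Non-local hyperrings of large order support permanent chimeras, both drifting and frozen, with profiles selected by the initial condition alone.

The results have three limits. First, $d_0$ depends on $m$, $r$, the profile and the accuracy, and we have not computed it. We make no claim about the orders $d\le5$ simulated in [7], or about the pure product coupling $r=0$. Second, the prescribed disorder lies between hyperedges, since each core remains internally locked. Third, coherent domains contain two antiphase groups. In Theorem 1 these have comparable sizes for $r=1$, although the minority fraction tends to zero as $r$ grows (SM5).

## Supplementary Material

### SM1. Approximate solutions

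A *$\zeta$-solution* of $x'=f(x)$ is an absolutely continuous curve with $\|x'-f(x)\|_\infty\le\zeta$ almost everywhere. We use the following standard fact three times.

**(S)** *Let $f$ be smooth and invariant under a common shift of all coordinates, with $f(x^*)=\Omega\mathbf 1$. Suppose $Df(x^*)$ is irreducible and has non-negative off-diagonal entries. Then there is $C$ such that, for small $\zeta$, every $\zeta$-solution starting within $\zeta$ of $x^*$ stays within $C\zeta$ of the line $x^*+\mathbb R\mathbf 1$. Its velocity stays within $C\zeta$ of $\Omega\mathbf 1$.*

Indeed, the rows of $Df(x^*)$ sum to zero. By the Perron-Frobenius theorem, zero is a simple eigenvalue and all others have negative real part. Modulo shifts there is therefore a positive definite quadratic form $V$ with $V'\le-aV+C'\zeta\sqrt V$ near $x^*$, for some $a>0$. This gives both bounds.

### SM2. Reduction at large order

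Let $\langle\cdot\rangle$ denote the average over $u\in[0,2\pi]$. Set

$$
c=\langle\cos^{p+1}u\rangle,\qquad \kappa=\epsilon\, d!\,\lambda^{(p-1)/2}c,\qquad \tau=\kappa t,\qquad W_e=\cos\delta_e^-\cos\delta_e^+ .
$$

**Lemma 1.** *Fix $s\in(0,1)^m$, numbers $\gamma,\zeta>0$, and a point $P=(\psi^0,\theta^0)$. Suppose every $\zeta$-solution of (2) starting within $\zeta$ of $P$ satisfies*

$$
\int_{\tau_1}^{\tau_2}s_eW_e\,d\tau\ge\gamma(\tau_2-\tau_1)-1\qquad\text{for all }e\text{ and }0\le\tau_1\le\tau_2.\tag{SM1}
$$

*Put $R=10(1+r/\gamma)$. Then the following holds at large order, with $\sigma_e^r\to s_e$. For every solution of (1) whose aligned phases start within $1/d$ of $P$, there is such a $\zeta$-solution with*

$$
|\Phi_j(t)-\omega t-\psi_e(\kappa t)|\le (R+1)/d\qquad(j\in\text{core }e,\ t\ge0),
$$

*and with the same bound for $J_e$ and $\theta_e$. The point $P$ may be replaced by any common shift of it.*

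*Proof.* The available imbalances are $(d-1-4l)/d$ with $l$ a non-negative integer. We can therefore arrange $\sigma_e^r=s_e+O(1/d)$.

**Step 1: averaging.** In this step the constants may depend on $d$. The amplitudes $\rho_j=|z_j|$ obey $\dot\rho_j=(\lambda-\rho_j^2)\rho_j+O(\epsilon)$. Hence $[\frac23\sqrt\lambda,2\sqrt\lambda]$ is invariant and $\rho_j=\sqrt\lambda+O(\epsilon+e^{-\lambda t})$.

For $j\in e$, let $H_j$ be the mean of $\prod_{k\in S}\chi_k\cos\Phi_k$ over the $r$-element subsets $S$ of $e\setminus\{j\}$. The product of the signs in a hyperedge is 1, and $p$ is odd. Summing over the $d!$ permutations in (1), we find for $\vartheta_j=\Phi_j-\omega t$

$$
\dot\vartheta_j=\frac\kappa c\sum_{e\ni j}Z(\Phi_j)\Big[H_j\prod_{k\in e\setminus\{j\}}\cos\Phi_k-\cos^p\Phi_j\Big]+O(\epsilon^2+\epsilon e^{-\lambda t}).
$$

The main term is a trigonometric polynomial in $\omega t$. Subtract from $\vartheta_j$ the zero-mean primitive of its oscillating part, and the integral of the $O(\epsilon e^{-\lambda t})$ error. Both corrections are $O(\epsilon)$ uniformly in $t$. Since $\dot\vartheta=O(\epsilon)$, the remaining error in the velocity is $O(\epsilon^2)$. Keeping the name $\vartheta_j$ for the corrected variables, we obtain in the time $\tau$

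$$
\vartheta_j'=\sum_{e\ni j}(G_{j,e}-1)+O(\epsilon),\qquad
G_{j,e}=\frac1c\Big\langle Z(u+\vartheta_j)H_j\prod_{k\in e\setminus\{j\}}\cos(u+\vartheta_k)\Big\rangle ,
$$

where $H_j$ is evaluated at $\Phi=u+\vartheta$.

**Step 2: concentration.** Let $\psi_e$ be the mean of $\vartheta_j$ over core $e$, and let $\theta_e=\vartheta_{J_e}$. For core nodes put $a_j=\vartheta_j-\psi_e$. We work up to the first time at which some $|a_j|$ reaches $R/d$. Below, $o(1)$ refers to $d\to\infty$ and is uniform in all phases subject to this bound.

The integrand of $G_{j,e}$ has even degree $p+1$, so it is $\pi$-periodic. After shifting $u$ by $\psi_e$, we average over $[-\pi/2,\pi/2]$.

Let $\Pi(u)$ be a product of between $d-3$ and $d-1$ factors $\cos(u+a_k)$, and put $u=y/\sqrt d$. Then $\Pi\to e^{-y^2/2}$ locally uniformly. The inequalities $|\cos x|\le e^{-x^2/2}$ for $|x|\le1.7$ and $(u+a)^2\ge\frac23u^2-2a^2$ give $|\Pi|\le Ce^{-y^2/4}$. Also $\pi c\sqrt d\to\sqrt{2\pi}$. Thus both $\Pi\,du/(\pi c)$ and its absolute value have mass $1+o(1)$, and all but $o(1)$ of it lies in $|u|\le d^{-1/3}$.

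The mean of the $r$-fold products of $d$ numbers in $[-1,1]$ equals the $r$-th power of their mean, up to $O(1/d)$. Hence $H_j=s_e+o(1)$ on $|u|\le d^{-1/3}$. Evaluating the other factors at $u=0$ gives

$$
G_{j,e}=s_eW_e+o(1)\quad(j\in\text{core }e),\qquad G_{J_e,e}=s_eZ(\delta_e^+)\cos\delta_e^-+o(1),
$$

and the mirror formula for $J_{e-1}$. So $(\psi,\theta)$ is a $\zeta$-solution of (2) once $d$ is large and $\epsilon$ is small. It starts within $\zeta$ of $P$. A $\zeta$-solution on a finite interval can be continued as an exact solution, so (SM1) applies to it.

**Step 3: cohesion of the cores.** For $j,k$ in core $e$, let

$$
Q=\cos(u+\delta_e^-)\cos(u+\delta_e^+)\prod_{l\in\text{core }e,\ l\ne j,k}\cos(u+a_l).
$$

The identity $Z(x)\cos y-Z(y)\cos x=-\sin(x-y)$ yields

$$
G_{j,e}-G_{k,e}=\frac1c\Big\langle Q\big[-\sin(a_j-a_k)H_j+Z(u+a_k)\cos(u+a_j)(H_j-H_k)\big]\Big\rangle .
$$

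Only a fraction $r/d$ of the subsets defining $H_j$ contain $k$, so $|H_j-H_k|\le2r/d$. By Step 2, $X=d(a_j-a_k)$ satisfies

$$
X'=-s_eW_eX+E,\qquad |E|\le2\sqrt2\,r+o(1)+O(\epsilon)\le3r .
$$

Initially $|X|\le3$. Variation of constants and (SM1) give $|X|\le\exp(1)\,(3+3r/\gamma)<R$.

The $a_j$ sum to zero over the core, so $d|a_j|$ obeys the same bound and never reaches $R$. All the estimates therefore hold for every $\tau\ge0$. Undoing the $O(\epsilon)$ correction gives the claim. Finally, (2) is shift invariant and all constants are uniform in the phases, so $P$ may be shifted. ∎

### SM3. Frozen chimeras

*Proof of Theorem 2.* Let $g_e\in(-\pi/8,\pi/8)$ represent $\Psi_{e+1}-\Psi_e$. Choose $B$ with $\max_e\tan|g_e|<B<\tan(\pi/8)=\sqrt2-1$. There are angles $\delta_e^+,\delta_{e+1}^-\in(-\arctan B,0)$ with

$$
\tan\delta_e^++\tan\delta_{e+1}^-=-B,\qquad \delta_e^+-\delta_{e+1}^-=g_e .
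$$

Indeed, along the first constraint the difference of the two angles increases continuously from $-\arctan B$ to $\arctan B$. Define

$$
K=\frac1{1+B},\qquad s_e=\frac K{\cos\delta_e^-\cos\delta_e^+},\qquad \psi_e=\Psi_e,\qquad\theta_e=\Psi_e+\delta_e^+ .
$$

Then $1/\sqrt2<K<s_e<(1+B^2)/(1+B)<1$. At this point $P$, Eq. (2) gives

$$
\psi_e'=K-1,\qquad\theta_e'=-2+K(2+B)=K-1 ,
$$

so $P$ is locked. The off-diagonal entries of the Jacobian are

$$
\begin{aligned}
\partial\psi_e'/\partial\theta_{e-1}&=-K\tan\delta_e^-,\\
\partial\theta_e'/\partial\theta_{e-1}&=-s_eZ(\delta_e^+)\sin\delta_e^-,\\
\partial\theta_e'/\partial\psi_e&=s_e\big[\cos(\delta_e^-+\delta_e^+)+\sin(\delta_e^-+\delta_e^+)\big],
\end{aligned}
$$

together with their mirror images. All are positive because $\delta_e^\pm\in(-\pi/8,0)$, and the matrix is irreducible.

By (S), $\zeta$-solutions starting within $\zeta$ of $P$ stay within $C\zeta$ of it, up to rotation. Choose $\zeta$ so small that $C\zeta<\eta/2$ and $s_eW_e\ge K/2$ along them. Lemma 1 with $\gamma=K/2$ proves the main assertion.

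The minority fraction tends to $(1-s_e^{1/r})/2<(1-1/\sqrt2)/2<0.15$. Lastly, (2) and $W_e$ depend on each $\psi_e$ only modulo $\pi$, so any core may be shifted by $\pi$. ∎

### SM4. Emulation of a heterogeneous ring

**Lemma 2.** *Fix $\nu\in\mathbb R^m$ and let $s_e=2b_e$ with $b_e=b+b^2\nu_e$. For small $b>0$, every $b^3$-solution of (2) whose $\theta_e$ start within $b^3$ of a common value has these properties for all $\tau\ge0$:*

*(i) $\theta_e-\theta_{e-1}=O(b)$;*

*(ii) (SM1) holds with $\gamma=b/2$;*

*(iii) there are $\beta_e=\psi_e+(1-b)\tau+O(b)$ that form an $O(b)$-solution of (3) in the time $T=b^2\tau$.*

*The constants depend only on $m$ and $\nu$.*

*Proof.* Put $v_e=\theta_e-\theta_{e-1}$ and $w_e=\theta_{e-1}+\theta_e-2\psi_e$. Up to $O(b^3)$,

$$
\begin{aligned}
\psi_e'&=-1+b_e(\cos v_e+\cos w_e),\\
\theta_e'&=-2+b_e[Z(v_e)+Z(w_e)]+b_{e+1}[Z(-v_{e+1})+Z(w_{e+1})].
\end{aligned}
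$$

In particular, $w_e'=-2+O(b)$.

(i) Define $\hat\theta_e=\theta_e+2\tau+\frac b2\sum_{l=e,e+1}(\sin w_l+\cos w_l)$. The correction cancels the terms $Z(w_l)$, leaving

$$
\hat\theta_e'=b\big[Z(\hat\theta_e-\hat\theta_{e-1})+Z(\hat\theta_e-\hat\theta_{e+1})\big]+O(b^2).
$$

In the time $b\tau$, this is an $O(b)$-solution of a fixed system. The Jacobian of that system at the in-phase state has entry 1 between neighbors. Since $\hat\theta$ starts within $O(b)$ of that state, (S) gives $v_e=O(b)$.

(ii) By (i),

$$
s_eW_e=b_e(\cos v_e+\cos w_e)=b-\tfrac b2(\sin w_e)'+O(b^2).
$$

Integration gives (SM1) with $\gamma=b/2$.

(iii) Using (i) again,

$$
w_e'=-2+b\big[2+Z(w_{e-1})+Z(w_{e+1})-2\sin w_e\big]+O(b^2).
$$

Set $\hat\psi_e=\psi_e+(1-b)\tau+\frac b2\sin w_e$. The identity $2\cos x\,Z(y)=Z(y+x)+Z(y-x)$ gives

$$
\begin{aligned}
\hat\psi_e'={}&b^2\Big[\nu_e+\frac14\sum_{l=e\pm1}Z(w_l-w_e)\Big]\\
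&+b^2\Big[(1+\nu_e)\cos w_e-\frac12\sin2w_e+\frac14\sum_{l=e\pm1}Z(w_l+w_e)\Big]+O(b^3).
\end{aligned}
$$

Each term in the second bracket is a sinusoid whose argument rotates at speed $-2+O(b)$ or $-4+O(b)$. Subtract from $\hat\psi_e$ the zero-mean primitive of each such term, divided by $-2$ or $-4$ respectively. This $O(b^2)$ correction defines $\beta_e$ and removes the second bracket with error $O(b^3)$.

Finally, $w_l-w_e=2\beta_e-2\beta_l+O(b)$ by (i). Dividing by $b^2$ gives (3) with error $O(b)$. ∎

### SM5. Drifting chimeras

*Proof of Theorem 1.* Let $N_e\in\{0,1,2\}$ be the number of neighbors $l=e\pm1$ with $F_l=F_e$. For a large parameter $\Lambda$, choose

$$
\nu_e=\Lambda F_e-N_e/4 .
$$

We fix $\Lambda$ first. We then take $b$ so small that all the $O(b)$ errors in Lemma 2 are below $1/\Lambda$. The constants below depend only on $m$ and $F$.

By Lemma 2(ii), Lemma 1 applies with $\zeta=b^3$, $\gamma=b/2$, and $P$ the point where all phases are equal. We take $d$ so large that $(R+1)/d<1/\Lambda$.

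From now on, primes denote derivatives in $T$. Let $\alpha_e=\beta_e-\Lambda F_eT$, so that $\alpha_e'=O(1)$. If $l=e\pm1$ and $F_l\ne F_e$, the angle $x_{el}=2\beta_e-2\beta_l$ has speed $2\Lambda(F_e-F_l)+O(1)$. Define

$$
\tilde\alpha_e=\alpha_e-\sum_{l=e\pm1,\ F_l\ne F_e}\frac{\sin x_{el}+\cos x_{el}}{8\Lambda(F_e-F_l)}=\alpha_e+O(1/\Lambda).
$$

Then

$$
\tilde\alpha_e'=\frac14\sum_{l=e\pm1,\ F_l=F_e}\big[Z(2\tilde\alpha_e-2\tilde\alpha_l)-1\big]+O(1/\Lambda).
$$

Without the error term, the plateaus decouple. On each of them the in-phase state is stationary, and the Jacobian has entry $1/2$ between neighbors. The initial differences are $O(1/\Lambda)$. By (S), for all $T\ge0$,

$$
\tilde\alpha_e-\tilde\alpha_l=O(1/\Lambda)\ \text{ within each plateau},\qquad \tilde\alpha_e'=O(1/\Lambda).\tag{SM2}
$$

For a plateau with a single hyperedge, the second bound is immediate.

Combining the changes of variables, every node $j$ of core $e$ satisfies

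$$
\Phi_j(t)=\Omega_*t+\Delta F_et+\tilde\alpha_e(\kappa b^2t)+O(1/\Lambda),\qquad \Omega_*=\omega-\kappa(1-b),\qquad\Delta=\kappa b^2\Lambda .
$$

By (SM2), $\Omega_j=\Omega_*+\Delta\,(F_e+O(\Lambda^{-2}))$, and aligned phases within a plateau differ by $O(1/\Lambda)$. This proves (a) and (b) for large $\Lambda$.

For (c), let $j,k$ belong to cores $e,l$ with $\mu=\Lambda(F_e-F_l)\ne0$. Then $\Phi_j-\Phi_k=Y+O(1/\Lambda)$, where $Y'=\mu+O(1/\Lambda)$. We have

$$
e^{iY}=\frac{(e^{iY})'}{i\mu}+\Big(1-\frac{Y'}\mu\Big)e^{iY}.
$$

So the long-time average of $e^{iY}$ is $O(\Lambda^{-2})$, and that of $e^{i(\Phi_j-\Phi_k)}$ is $O(1/\Lambda)$.

For (d), Lemma 2(i) keeps the junctions together. By (2), their mean frequency is $\omega-\kappa(2+O(b))$, whereas that of a core is $\omega-\kappa(1+O(b))$. ∎

The minority fraction in core $e$ tends to $(1-(2b_e)^{1/r})/2$ as $d\to\infty$. The numbers $b_e$ do not depend on $r$, so this fraction is arbitrarily small for large $r$.

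### SM6. Instability on the clique-projected network

*Proof of Proposition 3.* Suppose the aligned phases of the core remain within $\sigma/2$ of one another. Let $j,k$ be the two minority nodes, write $z_l=\rho_le^{i\phi_l}$, and set $U=\sum_{l\in e}x_l^p$. Both nodes solve the same driven planar equation,

$$
\dot z=(\lambda+i\omega-|z|^2)z+\epsilon(1+i)\big[U(t)-(d+1)x^p\big].
$$

The amplitude estimates of SM2 apply unchanged. For $D=\phi_j-\phi_k$ and $q=\rho_j-\rho_k$, the mean value theorem gives

$$
\dot q=-a(t)q+O(\epsilon)(|q|+|D|),\qquad \dot D=\epsilon M(t)D+O(\epsilon)|q| ,
$$

where $a=\rho_j^2+\rho_j\rho_k+\rho_k^2-\lambda\ge\lambda/3$. The coefficient $M$ is the mean, over $\phi$ between $\phi_k$ and $\phi_j$, of

$$
\partial_\phi\big\{\rho_k^{-1}Z(\phi)\,[U-(d+1)\rho_k^p\cos^p\phi]\big\}.
$$

For a sufficiently large $C$ and small $\epsilon$, the cone $|q|\le C\epsilon|D|$ is invariant, and it contains the initial condition. Therefore

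$$
\frac d{dt}\log|D|=\epsilon M+O(\epsilon^2).
$$

Now average over one period $2\pi/\omega$, during which the phase differences change by $O(\epsilon)$. The self-interaction term is a total derivative and averages to zero. Moreover, $\langle Z(u+\phi)\cos^p(u+\phi_l)\rangle=cZ(\phi-\phi_l)$. Up to $O(\epsilon+e^{-\lambda t})$, the average of $M$ is thus a mean of values of

$$
c\,\lambda^{(p-1)/2}\sum_{l\in e}Z'(\phi-\phi_l).
$$

We have $Z'(0)=-1$, $Z'(\pi)=1$ and $|Z'|,|Z''|\le\sqrt2$. Each core node therefore contributes at least $\chi_l-\sigma/\sqrt2$ to the sum, and each junction at least $-\sqrt2$. The sum is at least

$$
d\,(\sigma_e-\sigma/\sqrt2)-2\sqrt2,
$$

which is positive for large $d$. For small $\epsilon$, $|D|$ then grows exponentially, contradicting $|D|\le\sigma/2$. ∎

## References

[1] Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. **5**, 380 (2002).

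[2] D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. **93**, 174102 (2004).

[3] E. R. Zajdela and D. M. Abrams, Chaos **35**, 083131 (2025).

[4] M. Wolfrum and O. E. Omel'chenko, Phys. Rev. E **84**, 015201(R) (2011).

[5] Y. Zhang, V. Latora and A. E. Motter, Commun. Phys. **4**, 195 (2021).

[6] S. Kundu and D. Ghosh, Phys. Rev. E **105**, L042202 (2022).

[7] R. Muolo, T. Njougouo, L. V. Gambuzza, T. Carletti and M. Frasca, Phys. Rev. E **109**, L022201 (2024), arXiv:2310.15540.

[8] R. Muolo, L. V. Gambuzza, H. Nakao and M. Frasca, *Pinning control of chimera states in systems with higher-order interactions*, arXiv:2409.02658.

[9] R. Tchinda Djeudjo, T. Carletti, H. Nakao and R. Muolo, *Chimera states on m-directed hypergraphs*, arXiv:2506.12511.

[10] P. Ashwin and O. Burylko, Chaos **25**, 013106 (2015).

[11] C. Bick and P. Ashwin, Nonlinearity **29**, 1468 (2016).

[12] P. S. Skardal and A. Arenas, Phys. Rev. Lett. **122**, 248301 (2019).

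[13] S. Yi, G. Y. Kim, M. J. Lee, S.-W. Son and B. Kahng, *Breathing chimera states from purely triadic interactions*, arXiv:2607.28017.

[14] M. Kumar and M. Rosenblum, *Two mechanisms of remote synchronization in a chain of Stuart-Landau oscillators*, arXiv:2108.13676.

[15] S. von der Gracht, E. Nijholt and B. Rink, *A parametrisation method for high-order phase reduction in coupled oscillator networks*, arXiv:2306.03320.

[16] H. Sakaguchi and Y. Kuramoto, Prog. Theor. Phys. **76**, 576 (1986).

[17] J. R. Engelbrecht and R. Mirollo, Chaos **24**, 013114 (2014).
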